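\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\mathbf M}
\newcommand{\hF}{\widehat{\mathcal F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The secondary term and uniformity in $q$ for traces of cyclic trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bucur, David, Feigon and Lal\'in showed that on a component $\mathcal H^{(d_1,d_2)}$ of the moduli space of cyclic trigonal curves of genus $g$ over $\F_q$, the trace of Frobenius is asymptotically a sum of $q+1$ independent random variables. We find the true size of the error. For $q$ fixed and $d=\min(d_1,d_2)\to\infty$, there is a secondary term of alternating sign and of size $q^{-d}\exp((2+o(1))\sqrt{d/\log_q d})$, whose dependence on the trace is explicit. We also let $q$ grow, where the original estimate requires $d>q$. The asymptotic formula holds for every value of the trace when $d\to\infty$ and $g\ge(2\log3+\varepsilon)q/\log q$, which is optimal up to a factor of $2$. For values of typical size it holds as soon as $d\ge q^{0.631}$.
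\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q\equiv1\pmod3$ be a prime power, let $\chi$ be a cubic character of $\F_q$, and put $\omega=e^{2\pi i/3}$. A cyclic trigonal curve $C$ over $\F_q$ has a model $Y^3=F(X)$ with $F$ cube-free. Suppose that, counting the point at infinity, $d_1$ of its branch points have multiplicity $1$ and $d_2$ have multiplicity $2$. Then $d_1+2d_2\equiv0\pmod3$ and the genus is $g=d_1+d_2-2$. Such curves form an irreducible component $\mathcal H^{(d_1,d_2)}$ of the moduli space. For $s\in\Z[\omega]$, write
\[
\bP(s)=\frac{\bigl|\{C\in\mathcal H^{(d_1,d_2)}:\Tr(\Frob_C|_{H^1_\chi})=-s\}\bigr|'}{|\mathcal H^{(d_1,d_2)}|'},
\]
where $H^1_\chi$ is the $\chi$-eigenspace of the cyclic automorphism and the prime indicates the weights $1/|\mathrm{Aut}(C)|$. Throughout, $d=\min(d_1,d_2)$.

Let $X_1,\dots,X_{q+1}$ be independent, with $\Prob(X_i=0)=2/(q+2)$ and the remaining mass divided equally among $1,\omega,\omega^2$. Put $\bM(s)=\Prob(\sum X_i=s)$. Following the work of Kurlberg and Rudnick on hyperelliptic curves \cite{KR}, Bucur, David, Feigon and Lal\'in \cite[Theorem 1.2]{BDFL} proved that
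\begin{equation}\label{old}
\bP(s)=\bM(s)\left(1+O\bigl(q^{-(1-\varepsilon)d_2+q}+q^{-(d_1-3q)/2}\bigr)\right).
\end{equation}
Limiting laws for fixed $q$ have since been found for the whole moduli space, with error $O(1/g)$ \cite{BDFKLOW}, for other families of cyclic covers \cite{CWZ,Me,BM}, and for several extension fields at once \cite{YZ}. We know of no published work that determines the size of the error in \eqref{old}, or the range of $q$ in which $\bP(s)\sim\bM(s)$. These two questions are the subject of this paper.

Our main result answers the first one. Let $\bM^*$ be the $(q+1)$-fold convolution of the signed measure that gives mass $1-q$ to $0$ and mass $q/3$ to each of $1,\omega,\omega^2$.

\begin{theorem}\label{main}
Fix $q$. There are real numbers $\Delta_k$, depending only on $q$ and $k$, with
\[
\Delta_k=(-1)^{k+1}q^{-k}\exp\Bigl((2+o(1))\sqrt{k/\log_qk}\Bigr),\qquad \frac{\Delta_{k+1}}{\Delta_k}\to-\frac1q
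\]
as $k\to\infty$, such that
\[
\bP(s)=\bM(s)+(\Delta_{d_1}+\Delta_{d_2})\bigl(\bM^*(s)-\bM(s)+o(1)\bigr)
\]
as $d=\min(d_1,d_2)\to\infty$, uniformly in $s$ and in $\max(d_1,d_2)$.
\end{theorem}

Note that $|\Delta_{d_1}+\Delta_{d_2}|\asymp|\Delta_d|$ and $\bM^*(q+1)=(q/3)^{q+1}>1>\bM(q+1)$. Hence
\[
\max_{s:\,\bM(s)>0}\left|\frac{\bP(s)}{\bM(s)}-1\right|=q^{-d}\exp\Bigl((2+o(1))\sqrt{d/\log_qd}\Bigr)
\]
along every sequence of components with $d\to\infty$. This is the optimal error term in \eqref{old}. When $d_1=d_2$, it replaces $q^{-d/2}$ by $q^{-d+o(d)}$.

We turn to the second question. The error term in \eqref{old} is small only if $d_2>q$ and $d_1>3q$. Up to sign, the trace is the sum of the entries of the vector $(\chi(F(x)))_{x\in\PR^1(\F_q)}$. We call this vector the \emph{pattern} of the model $F$, and choose $F$ at random as in Section~\ref{setting}.

\begin{theorem}\label{alls}
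Let $\varepsilon>0$, and let $q$ and $d$ be sufficiently large in terms of $\varepsilon$.
\begin{enumerate}
\item[(a)] If $g\ge(2\log3+\varepsilon)q/\log q$, then for every $s\in\Z[\omega]$,
\[
\bP(s)=\bM(s)\bigl(1+O(2^{-d}+e^{-\varepsilon q/4})\bigr).
\]
\item[(b)] If $g\ge(\log3+\varepsilon)q/\log q$, the total variation distance between the pattern and $(X_1,\dots,X_{q+1})$ is $O(2^{-d}+e^{-\varepsilon q/4})$.
\item[(c)] If $g\le(\log3-\varepsilon)q/\log q$, this distance is at least $1-e^{-\varepsilon q/2}$, and $\bP(q+1)/\bM(q+1)$ is either $0$ or at least $e^{\varepsilon q/2}$.
\end{enumerate}
\end{theorem}

So the $q+1$ fibers cease to be independent at $g\sim q\log3/\log q$. Their sum continues to follow the model well below this threshold.

\begin{theorem}\label{local}
For every $\varepsilon>0$ there is $\delta>0$ such that, if $d\ge q^{\log_32+\varepsilon}$, then for all $s\in\Z[\omega]$,
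\[
\bP(s)=\bM(s)+O_\varepsilon(q^{-1-\delta}).
\]
In particular, in this range $\sum_s|\bP(s)-\bM(s)|\ll_\varepsilon q^{-\delta/2}$, and $\bP(s)\sim\bM(s)$ as $q\to\infty$, uniformly for $|s|\le A\sqrt q$ with $A$ fixed.
\end{theorem}

Here $\log_32=0.6309\ldots$. We expect the total variation distance between $\bP$ and $\bM$ to tend to zero whenever $d\to\infty$, with no condition on $q$, but we have not proved this. Nor have we closed the factor of $2$ between parts (a) and (c) of Theorem~\ref{alls}. For pointwise results in the opposite regime, where the genus is fixed, see \cite{MYAG}.

Several of our tools come from earlier work. Generating series for cubic characters are used in \cite{BDFKLOW,DFL}, and bounds for twisted sums derived from the Riemann hypothesis appear in \cite{BL,BCDGL}. The secondary term is extracted with the saddle point method, in the manner of Hayman \cite{Ha}. The repeated use of Cauchy--Schwarz behind Theorem~\ref{local} goes back to Babai, Nisan and Szegedy \cite{BNS}. It is also close in spirit to work on sums of small-bias generators \cite{Vi} and on dimension reduction \cite{GKM}.

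Section~\ref{setting} fixes the notation. In Section~\ref{reduction} we deduce Theorem~\ref{main} from a counting theorem, which is proved in Section~\ref{counting}. Theorems~\ref{alls} and \ref{local} are proved in Sections~\ref{large} and \ref{llt}. Section~\ref{heuristic} explains informally where $\bM^*$ and the exponent $\log_32$ come from.

\section{Setting and notation}\label{setting}

We write $n=q+1$, and $\mu_k$ for the group of complex $k$-th roots of unity. We assume that $g\ge5$. The letter $P$ denotes a monic irreducible polynomial, and $\pi(\ell)$ is the number of these of degree $\ell$. Thus
\begin{equation}\label{pnt}
0\le q^\ell-\ell\pi(\ell)\le2q^{\ell/2}.
\end{equation}

Let $\hF$ be the set of polynomials $F=\alpha F_1F_2^2$, where $\alpha\in\F_q^*$ and $F_1,F_2$ are monic, square-free and coprime, of degrees $(d_1,d_2)$, $(d_1-1,d_2)$ or $(d_1,d_2-1)$. Put $F(\infty)=\alpha$ in the first case and $F(\infty)=0$ in the other two. By \cite[Section 3]{BDFL},
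\[
\bP(s)=\frac{|\{F\in\hF:S(F)=s\}|}{|\hF|},\qquad S(F)=\sum_{x\in\PR^1(\F_q)}\chi(F(x)).
\]
From now on, $F$ is uniformly distributed on $\hF$.

Let $B_i$ consist of the roots of $F_i$ in $\F_q$, together with $\infty$ if $\deg F_i<d_i$. We will use the notation
\[
b_i=|B_i|,\quad m=b_1+b_2,\quad k_i=d_i-b_i,\quad k=k_1+k_2,\quad T=\PR^1(\F_q)\setminus(B_1\cup B_2).
\]
Let $\mathcal G(k_1,k_2)$ be the set of pairs of monic, square-free, coprime polynomials of degrees $k_1,k_2$ with no roots in $\F_q$. It is empty if some $k_i<0$. Removing the linear factors from $(F_1,F_2)$ leaves a pair $(G_1,G_2)\in\mathcal G(k_1,k_2)$. For given disjoint $B_1,B_2$, the polynomials $F$ correspond bijectively to the triples $(\alpha,G_1,G_2)$.

For monic $G$ with no roots in $\F_q$, put $\xi_x(G)=\chi(G(x))$ for $x\in\F_q$, and $\xi_\infty(G)=1$. The pattern of $F$ vanishes off $T$, and
\begin{equation}\label{pattern}
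\chi(F(x))=c_x\,\chi(\alpha)\,\xi_x(G_1)\overline{\xi_x(G_2)}\qquad(x\in T),
\end{equation}
where $c_x\in\mu_3$ depends only on $x,B_1,B_2$.

For $a\in(\Z/3\Z)^{\PR^1(\F_q)}$, write $\xi^a=\prod_x\xi_x^{a_x}$ and $\psi_a(G)=\xi(G)^a$. Call $a$ \emph{admissible} if $a\ne0$ and $\sum_xa_x=0$. We set
\begin{gather*}
N(k_1,k_2)=|\mathcal G(k_1,k_2)|,\\
N^*(k_1,k_2)=\max_{a\text{ admissible}}\Bigl|\sum_{(G_1,G_2)\in\mathcal G(k_1,k_2)}\psi_a(G_1)\overline{\psi_a(G_2)}\Bigr|.
\end{gather*}

We need two known results.

\begin{lemma}\label{weil}
If $a$ is admissible and $\ell\ge2$, then $\bigl|\sum_{\deg P=\ell}\psi_a(P)\bigr|\le nq^{\ell/2}/\ell$.
\end{lemma}
\begin{proof}
Represent each $a_x$ by $0$, $1$ or $2$. At least two entries of $a$ are nonzero, so $h(Y)=\prod_{x\in\F_q}(x-Y)^{a_x}$ is not a constant times a cube. Let $\chi_\ell$ be the composite of $\chi$ with the norm from $\F_{q^\ell}$. Then $\psi_a(P)=\chi_\ell(h(\beta))$ for each root $\beta$ of $P$. By Weil's bound \cite[Theorem 5.41]{LN}, the sum of $\chi_\ell(h(\beta))$ over $\beta\in\F_{q^\ell}$ has modulus at most $(q-1)q^{\ell/2}$. At most $2q^{\ell/2}$ elements lie in proper subfields containing $\F_q$.
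\end{proof}

\begin{lemma}\cite[Theorem 2]{AT}\label{poisson}
Let $C_\ell$ be the number of $\ell$-cycles of a uniform permutation of $k$ letters, and let $1\le y\le k$. The total variation distance between $(C_\ell)_{\ell\le y}$ and a vector of independent Poisson variables of means $1/\ell$ is $O(e^{-k/y})$.
\end{lemma}

\section{Reduction to a counting problem}\label{reduction}

In this section we deduce Theorem~\ref{main} from the next statement, whose proof occupies Section~\ref{counting}.

\begin{theorem}\label{count}
There are real numbers $\kappa$ and $r(0),r(1),\dots$, depending only on $q$, such that $\kappa$ lies between two positive absolute constants and the following hold for $k_1,k_2\ge0$.
\begin{enumerate}
\item[(a)] We have $N^*(k_1,k_2)\ll_q(k+1)^{4q}q^{k/2}$ and
\[
N(k_1,k_2)=\kappa q^k+q^{k_1}r(k_2)+q^{k_2}r(k_1)+O_q\bigl((k+1)^8q^{k/2}\bigr).
\]
\item[(b)] For $q$ fixed and $d\to\infty$, we have $r(d-1)\sim-r(d)$ and
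\[
r(d)=(-1)^{d+1}\exp\Bigl((2+o(1))\sqrt{d/\log_qd}\Bigr).
\]
\item[(c)] For $q\ge16$, with an absolute implied constant,
\[
N(k_1,k_2)=q^k\bigl(\kappa+O(2^{-\min(k_1,k_2)})\bigr),\qquad N^*(k_1,k_2)\le(\sqrt q\log q)^k\,e^{4q/\log^2q}.
\]
\end{enumerate}
\end{theorem}

We omit the arguments $k_1,k_2$ of $N$ and $N^*$ when they are clear.

\begin{lemma}\label{fourier}
Fix $B_1,B_2$. For $\eta\in\mu_3^T$, let $(q-1)h(\eta)$ be the number of $F\in\hF$ with these sets $B_i$ and with pattern $\eta$ on $T$. Then
\[
|3^{|T|}h(\eta)-N|\le3^nN^*,\qquad\sum_\eta|h(\eta)-3^{-|T|}N|\le3^{n/2}N^*.
\]
\end{lemma}
\begin{proof}
Consider the Fourier coefficient $\sum_\eta h(\eta)\eta^a$, for $a$ supported on $T$. It equals $N$ if $a=0$. If $\sum a_x\ne0$, it vanishes by \eqref{pattern}, on summing over $\alpha$. Otherwise its modulus is at most $N^*$. The first bound follows by Fourier inversion, and the second by Cauchy--Schwarz and Parseval.
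\end{proof}

Let $3^{n-m}w_s(m)$ be the number of vectors in $(\{0\}\cup\mu_3)^n$ with $m$ zeros and sum $s$, and put $W_s(t)=\sum_mw_s(m)t^m$. Then
\begin{equation}\label{models}
\bM(s)=\frac{W_s(t_0)}{(1+t_0)^n},\qquad\bM^*(s)=\frac{W_s(t_1)}{(1+t_1)^n},\qquad t_0=\frac2q,\quad t_1=\frac1q-1.
\end{equation}
Summing over $B_1,B_2$ and using Lemma~\ref{fourier}, we obtain
\begin{align}
\frac{|\{F:S(F)=s\}|}{q-1}&=\sum_{b_1,b_2}w_s(m)\binom m{b_1}\bigl(N(k_1,k_2)+O(3^nN^*(k_1,k_2))\bigr),\label{num}\\
\frac{|\hF|}{q-1}&=\sum_{b_1,b_2}\binom nm\binom m{b_1}N(k_1,k_2).\label{den}
\end{align}

\begin{proof}[Proof of Theorem \ref{main}.]
Define $\Delta_j=r(j)/(\kappa q^j(q+2)^n)$. By Theorem~\ref{count}(b), this sequence has the stated asymptotic behavior. Put $D=(q+2)^n(\Delta_{d_1}+\Delta_{d_2})$. Since $\Delta_{j+1}/\Delta_j\to-1/q$, we have $|D|\asymp_q|\Delta_d|$.

As $q$ is fixed, $b_1$ and $b_2$ are bounded. After division by $q^{d_1+d_2}$, both $N^*$ and the error term for $N$ in Theorem~\ref{count}(a) are
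\[
\ll_qg^{4q}q^{-g/2}\ll_qd^{4q}q^{-d}=o(|D|).
\]
Also $r(d_i-b_i)\sim(-1)^{b_i}r(d_i)$. By the binomial theorem, the right side of \eqref{num} is therefore
\[
\kappa q^{d_1+d_2}\bigl(W_s(t_0)+D\,W_s(t_1)+o(|D|)\bigr).
\]
The same holds for \eqref{den}, with $(1+t)^n$ in place of $W_s(t)$. Dividing, and using \eqref{models} and $(1+t_1)/(1+t_0)=1/(q+2)$, we get
\[
\bP(s)=\bM(s)+\frac D{(q+2)^n}\bigl(\bM^*(s)-\bM(s)+o(1)\bigr).
\]
This is uniform in $s$, because $\bP$, $\bM$ and $\bM^*$ vanish for $|s|>n$.
\end{proof}

\section{Counting polynomials without rational roots}\label{counting}

The generating series of $N(k_1,k_2)$ is
\[
Z(u,v)=\prod_{\ell\ge2}(1+u^\ell+v^\ell)^{\pi(\ell)}.
\]
Put $H(u,v)=(1-qu)(1-qv)Z(u,v)$. For admissible $a$, the sums in the definition of $N^*$ are the coefficients of
\[
Z_a(u,v)=\prod_{\deg P\ge2}\bigl(1+\psi_a(P)u^{\deg P}+\overline{\psi_a(P)}v^{\deg P}\bigr).
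\]

\begin{lemma}\label{euler}
The functions $H$ and $Z_a$ extend holomorphically, without zeros, to $|u|,|v|<q^{-1/2}$. If $|u|,|v|\le\rho q^{-1/2}$ with $\rho<1$, then
\[
|\log H(u,v)+q(u+v)|\le8\sum_{\ell\ge2}\frac{\rho^\ell}\ell,\qquad|\log Z_a(u,v)|\le4q\sum_{\ell\ge2}\frac{\rho^\ell}\ell.
\]
\end{lemma}
\begin{proof}
Let $z_\ell=u^\ell+v^\ell$. Since $q\ge4$, we have $|z_\ell|\le2\rho^\ell q^{-\ell/2}\le1/2$ for $\ell\ge2$. Near the origin,
\[
\log H+q(u+v)=\sum_{\ell\ge2}\Bigl(\pi(\ell)\bigl(\log(1+z_\ell)-z_\ell\bigr)+\bigl(\pi(\ell)-q^\ell/\ell\bigr)z_\ell\Bigr).
\]
By \eqref{pnt} and the inequality $|\log(1+z)-z|\le|z|^2$ for $|z|\le1/2$, the $\ell$-th term has modulus at most $8\rho^\ell/\ell$. In the same way, by Lemma~\ref{weil}, the primes of degree $\ell$ contribute at most $(2n+4)\rho^\ell/\ell\le4q\rho^\ell/\ell$ to $\log Z_a$. Both series converge locally uniformly, which gives the continuation.
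\end{proof}

We define $\kappa=H(1/q,1/q)$, so that $\kappa\asymp1$ by Lemma~\ref{euler}, and
\[
R(v)=\sum_{j\ge0}r(j)v^j=\frac{H(1/q,v)-\kappa}{1-qv}.
\]

\begin{proof}[Proof of Theorem \ref{count}(a) and (c).]
We have
\begin{equation}\label{split}
Z(u,v)=\frac\kappa{(1-qu)(1-qv)}+\frac{R(v)}{1-qu}+\frac{R(u)}{1-qv}+V(u,v),
\end{equation}
where
\[
V(u,v)=\frac{H(u,v)-H(1/q,v)-H(u,1/q)+\kappa}{(1-qu)(1-qv)}.
\]
The numerator of $V$ vanishes on $u=1/q$ and on $v=1/q$, so $V$ is holomorphic for $|u|,|v|<q^{-1/2}$. We apply Cauchy's inequality on tori $|u|=|v|=\rho q^{-1/2}$.

Take first $\rho=1-1/(k+4)$. Then $|1-qu|,|1-qv|\ge1/2$, and Lemma~\ref{euler} gives $V\ll_q(k+4)^8$ and $|Z_a|\le(k+4)^{4q}$. Since $\rho^{-k}\ll1$, part (a) follows from \eqref{split}.

Now let $q\ge16$. On $|u|=|v|=2/q$, the functions $H$, $R$ and $V$ are bounded by absolute constants. Hence $r(j)\ll(q/2)^j$, and the coefficient of $u^{k_1}v^{k_2}$ in $V$ is $O((q/2)^k)$. This gives the estimate for $N$ in (c). For $N^*$, take $\rho=1/\log q\le1/2$ and use $\sum_{\ell\ge2}\rho^\ell/\ell\le\rho^2$.
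\end{proof}

For the rest of this section $q$ is fixed, and implied constants may depend on it. For $|v|<1/q$, letting $u\to1/q$ in $Z(u,v)/Z(u,0)$ gives
\[
H(1/q,v)=H(1/q,0)(1-qv)\prod_{\ell\ge2}\Bigl(1+\frac{v^\ell}{1+q^{-\ell}}\Bigr)^{\pi(\ell)}.
\]
Since $\prod_{\ell\ge1}(1+v^\ell)^{\pi(\ell)}=(1-qv^2)/(1-qv)$, we can rewrite this as
\begin{equation}\label{boundary}
H(1/q,v)=H(1/q,0)\,\frac{1-qv^2}{(1+v)^q}\,\Pi(v),
\end{equation}
where $H(1/q,0)>0$ and
\[
\Pi(v)=\prod_{\ell\ge2}\Bigl(1+\frac{p_\ell}{q^\ell+1}\Bigr)^{\pi(\ell)},\qquad p_\ell=\frac{-v^\ell}{1+v^\ell}.
\]
Up to its factors of degree one, $\Pi$ is the Euler product that occurs in \cite[Section 4]{BDFL}. For $|v|<1$ we have $\re p_\ell>-1/2$. The principal logarithms of the factors therefore define a holomorphic function $\log\Pi$ on the unit disk, and $R$ is holomorphic there as well. We need the behavior of $\Pi$ near the unit circle.

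\begin{lemma}\label{arcs}
Let $v=-e^{-z}$, where $z=\sigma+i\tau$ with $\sigma>0$ and $|\tau|\le\pi$. Put $L=\log_q(1/\sigma)$ and $\Lambda=1/(2\sigma L)$. As $\sigma\to0$, uniformly in $\tau$,
\begin{align*}
\log\Pi(v)&=\frac1{2zL}+o(\Lambda)&&\text{if }|\tau|\le L^{-4},\\
|\log\Pi(v)|&\le\bigl(\tfrac12+o(1)\bigr)\Lambda&&\text{if }|\tau|>L^{-4}.
\end{align*}
\end{lemma}
\begin{proof}
We have $|p_\ell|\le1/(e^{\ell\sigma}-1)\le1/(\ell\sigma)$. Since $|\log(1+t)|\ll|t|^{1/2}$ for $\re t\ge-1/2$, the degrees $\ell\le L$ contribute
\[
\ll\sum_{\ell\le L}\frac{q^\ell}\ell(\ell\sigma q^\ell)^{-1/2}\ll\frac1{\sigma L^{3/2}}=o(\Lambda).
\]
For $\ell>L$ we have $|p_\ell|/q^\ell\le1/L$, so by \eqref{pnt} the $\ell$-th term is $(1+O(1/L))p_\ell/\ell$. The resulting errors, and the terms with $\ell>L^2$, add up to $O(1/(\sigma L^2))$. Thus
\begin{equation}\label{short}
\log\Pi(v)=\sum_{L<\ell\le L^2}\frac{p_\ell}\ell+o(\Lambda).
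\end{equation}

\textbf{Case 1:} $|\tau|\le L^{-4}$. Then $\ell z\to0$ throughout \eqref{short}. So $p_\ell=1/(\ell z)+O(1)$ for odd $\ell$, and $p_\ell=O(1)$ for even $\ell$. The sum of $\ell^{-2}$ over the odd $\ell$ in this range is $1/(2L)+O(L^{-2})$, which proves the first estimate.

\textbf{Case 2:} $|\tau|>L^{-4}$. Call $\ell\in(L,L^2]$ resonant if $|1+v^\ell|\le L^{-5}$. The other degrees contribute $O(L^6)=o(\Lambda)$ to \eqref{short}. Suppose that $\ell$ and $\ell+h$ are both resonant, with $1\le h\le3$. Then $v^h=1+O(L^{-5})$, so $v=\zeta+O(L^{-5})$ for some $\zeta\in\mu_h$. It follows that $\zeta^\ell=-1+O(L^{-3})$, which forces $\zeta=-1$. But then $\tau\ll L^{-5}$, a contradiction for small $\sigma$. Hence resonant degrees are at least $4$ apart, and their contribution has modulus at most
\[
\frac1\sigma\sum_{j\ge0}\frac1{(L+4j)^2}=\frac{1+o(1)}{4\sigma L}.\qedhere
\]
\end{proof}

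\begin{proof}[Proof of Theorem \ref{count}(b).]
By \eqref{boundary}, for small $z$ with $\re z>0$ we can write
\[
\frac{H(1/q,v)}{1-qv}=-e^{\Phi(z)},\qquad v=-e^{-z},
\]
where $\Phi$ is holomorphic, real on the real axis, and equal to $\log\Pi(v)+O(\log(1/|z|))$. By Lemma~\ref{arcs}, as $\sigma\to0$,
\begin{equation}\label{scaling}
\Phi(\sigma\zeta)/\Lambda\longrightarrow1/\zeta
\end{equation}
uniformly on compact subsets of $\re\zeta>0$, where $\Lambda=\Lambda(\sigma)$. The derivatives in $\zeta$ converge too. In particular $\Phi'(\sigma)\sim-\Lambda/\sigma$.

For large $d$ we can therefore choose $\sigma=\sigma_d\to0$ with $\Phi'(\sigma)=-d$. Then $d\sim1/(2\sigma^2L)$, so $L\sim\frac12\log_qd$ and
\begin{equation}\label{saddle}
\Phi(\sigma)\sim d\sigma\sim\Lambda\sim\sqrt{d/\log_qd}.
\end{equation}
Let $b\in\{0,1\}$. By Cauchy's formula,
\[
r(d-b)=\frac{(-1)^{d-b}}{2\pi}\int_{-\pi}^\pi R(-e^{-z})e^{(d-b)z}\,d\tau,\qquad z=\sigma+i\tau.
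\]
The term $-\kappa/(1-qv)$ of $R$ contributes $O(e^{d\sigma})$. For $|\tau|\ge\sigma$ we have $\re(1/z)\le1/(2\sigma)$. So by \eqref{boundary} and Lemma~\ref{arcs}, this range contributes at most $\exp(d\sigma+(\frac12+o(1))\Lambda)$.

For $\tau=\sigma t$ with $|t|\le1$, put
\[
\psi(t)=\bigl(\Phi(\sigma(1+it))-\Phi(\sigma)+id\sigma t\bigr)/\Lambda.
\]
Then $\psi(0)=\psi'(0)=0$. By \eqref{scaling}, $\psi''$ converges uniformly to the second derivative of $1/(1+it)$. Hence
\[
\psi(t)=-t^2\Bigl(\frac1{1+it}+o(1)\Bigr),
\]
and $\re\psi(t)\le-t^2/3$ for large $d$. Rescaling $t$ by $\sqrt\Lambda$ and using dominated convergence, we get $\int_{-1}^1e^{\Lambda\psi(t)-bz}\,dt\sim\sqrt{\pi/\Lambda}$. Since $\log(1/\sigma)=o(\Lambda)$, the earlier contributions are negligible, and
\[
r(d-b)\sim(-1)^{d-b+1}\frac{\sigma\,e^{\Phi(\sigma)+d\sigma}}{2\sqrt{\pi\Lambda}}.
\]
Both assertions now follow, the second one by \eqref{saddle}.
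\end{proof}

\section{Large fields}\label{large}

To treat all $s$ at once, we show that conditioning the model on its sum does not make many zeros likely.

\begin{lemma}\label{zeros}
For all $s$ and $m$, we have $w_s(m)t_0^m\le\dfrac{3^m}{m!}W_s(t_0)$.
\end{lemma}
\begin{proof}
There is at most one triple of nonnegative integers with $n_0+n_1+n_2=n-m$ and $n_0+n_1\omega+n_2\omega^2=s$. When it exists,
\[
w_s(m)=\frac{3^{m-n}\,n!}{m!\,n_0!\,n_1!\,n_2!}.
\]
If the triple for $m+3$ exists, then so does the triple for $m$, and it is obtained by adding $1$ to each entry. Since $27n_0n_1n_2\le n^3$, we get $(m+3)!\,w_s(m+3)\le n^3m!\,w_s(m)$. As $nt_0\le3$, the quantity $m!\,w_s(m)(t_0/3)^m$ is nonincreasing along each residue class modulo $3$. For $m\le2$ it is at most $W_s(t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alls}.]
Put $\beta=(\log q)/\sqrt q$, and recall that $k=g+2-m$. By Theorem~\ref{count}(c),
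\begin{equation}\label{uniform}
q^{-k}N=\kappa+O(2^{m-d}),\qquad q^{-k}N^*\le\beta^{g-m}e^{o(q)}.
\end{equation}
These estimates remain true if some $k_i<0$, since then $m>d$ and $N=N^*=0$.

Insert \eqref{uniform} in \eqref{num} and apply Lemma~\ref{zeros}. Since $\sum_m(3/\beta)^m/m!=e^{o(q)}$, the right side of \eqref{num} is
\[
\kappa q^{g+2}W_s(t_0)\bigl(1+O(2^{-d}+3^q\beta^ge^{o(q)})\bigr).
\]
Similarly, as $\binom nmt_0^m\le3^m/m!$, we find from \eqref{den} that
\begin{equation}\label{total}
|\hF|/(q-1)=\kappa q^{g+2}(1+t_0)^n\bigl(1+O(2^{-d})\bigr).
\end{equation}
Now $\beta^g=q^{-(1/2-o(1))g}$, and (a) follows.

For (b), note that the law of $(X_1,\dots,X_n)$ is obtained by choosing $(B_1,B_2)$ with probability $q^{-m}(1+t_0)^{-n}$ and then a uniform $\eta\in\mu_3^T$. Sum the second bound of Lemma~\ref{fourier} over $B_1,B_2$, and use \eqref{uniform} and \eqref{total}. The total variation distance is then $O(2^{-d}+3^{q/2}\beta^ge^{o(q)})$, as required.

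Under the hypothesis of (c), we have $|\hF|\le3q^{g+3}\le3^ne^{-\varepsilon q/2}$. Every vector has probability at most $3^{-n}$ in the model. So the patterns that occur have total model probability at most $e^{-\varepsilon q/2}$. Finally, $\bP(n)$ is an integer multiple of $1/|\hF|$, while $\bM(n)\le3^{-n}$.
\end{proof}

\section{The local limit theorem}\label{llt}

By \eqref{pattern}, the pattern is a coordinatewise product of vectors, one for each prime factor of $F$. We first estimate the characteristic function of the sum of the entries of such a product. We then show that $F$ usually has enough prime factors.

\subsection{Products of vectors with small bias}

Let $\mathcal O=\Z[\omega]$ and $\lambda=\omega-\omega^2$, so that $\lambda^2=-3$. The six differences of distinct elements of $\mu_3$ are the elements of $\lambda\mu_6$. The characters of $\mathcal O$ are
\[
e_\theta(z)=\exp\bigl(4\pi i\re(\theta z/\lambda)\bigr),\qquad\theta\in\C/\mathcal O.
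\]
We give $\C/\mathcal O$ its Haar probability measure, which multiplication by $\lambda$ preserves. Let $\|\theta\|\le1$ be the distance from $\theta$ to $\mathcal O$.

Put $f(\theta)=\frac13\sum_{\zeta\in\mu_3}e_\theta(\zeta)$. Since $|f(\theta)|^2=\frac13+\frac19\sum_{u\in\mu_6}e_{\lambda\theta}(u)$ and $\mu_6$ contains a basis of $\mathcal O$, there is an absolute $c_1>0$ with
\begin{equation}\label{f}
|f(\theta)|\le\exp(-c_1\|\lambda\theta\|^2).
\end{equation}

The \emph{bias} of a random vector $w\in\mu_3^T$ is $\max_{a\ne0}|\E w^a|$. The \emph{Fourier norm} of a function on $\mu_3^T$ is the sum of the moduli of its coefficients in the basis $w^a$. This norm is submultiplicative. Replacing $w$ by a uniform vector changes the expectation of a function by at most the bias times the Fourier norm.

In this subsection, $T$ is any set with $|T|\le n$, and $8\le y\le q$.

\begin{lemma}\label{one}
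There is an absolute $c_0\in(0,1/2)$ with the following property. Suppose that $w\in\mu_3^T$ has bias at most $q^{-y/3}$, that $c_x\in\mu_6$ for $x\in T$, and that $|T|\,\|\lambda^2\theta\|^2\le c_0y$. Then
\[
\E\,e_\theta\Bigl(\sum_{x\in T}c_xw_x\Bigr)=\prod_{x\in T}f(c_x\theta)+O(e^{-y/10}).
\]
\end{lemma}
\begin{proof}
Write $\theta=\theta_0+\theta_1$ with $\lambda^2\theta_0\in\mathcal O$ and $|\theta_1|=\|\lambda^2\theta\|/3$. For $\zeta,\zeta'\in\mu_3$ we have $(\zeta-1)(\zeta'-1)\in\lambda^2\mathcal O$. So $\zeta\mapsto e_{\theta_0}(c_x(\zeta-1))$ is a character of $\mu_3$. Up to a constant of modulus one, the function to be averaged is therefore $w^ae^{iY}$ for some $a$, where
\[
Y=4\pi\sum_{x\in T}\re(\theta_1c_xw_x/\lambda).
\]
Each summand has Fourier norm at most $3\|\lambda^2\theta\|$. So $Y$ has Fourier norm at most $3\sqrt{c_0y|T|}\le q$, if $c_0$ is small.

Let $h=2\lfloor y/8\rfloor$, and use $|e^{iY}-\sum_{l<h}(iY)^l/l!|\le Y^h/h!$. The expectations of $w^aY^l$, for $l<h$, and of $Y^h$ differ from their values for uniform $w$ by at most $q^{h-y/3}\le q^{-y/12}$. For uniform $w$, the summands of $Y$ are independent, bounded and centered, so Khintchine's inequality gives
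\[
\E Y^h/h!\le(Cc_0y/h)^{h/2}\le e^{-h},
\]
where $C$ is absolute and $c_0$ is small. The total error is $O(q^{-y/12}+e^{-h})=O(e^{-y/10})$.
\end{proof}

Fix $\gamma$ with $2/3<\gamma\le3/4$, and put $\gamma'=\gamma-2/3$ and $c_2=c_0\gamma'^2/2$.

\begin{lemma}\label{support}
Let $w,w'\in\mu_3^T$ be independent, each of bias at most $q^{-h/3}$, where $0<c_0h\le|T|$. Let $T'=\{x\in T:w_x\ne w_x'\}$. Then $|T|/2\le|T'|\le\gamma|T|$ with probability at least $1-4e^{-c_2h}$.
\end{lemma}
\begin{proof}
The vector $u=w\overline{w'}$ has bias at most $q^{-2h/3}\le e^{-h/2}$. Put
\[
D=|T'|-\tfrac23|T|=-\tfrac13\sum_{x\in T}(u_x+\overline{u_x}),\qquad t=\gamma'c_0h/|T|.
\]
The Fourier norm of $e^{\pm tD}$ is at most $e^{t|T|}\le e^{h/2}$. For uniform $u$, Hoeffding's lemma bounds its expectation by $e^{t^2|T|/8}\le e^{c_2h/4}$. So $\E e^{\pm tD}\le2e^{c_2h/4}$. Since $t\gamma'|T|=2c_2h$, Markov's inequality gives $\Prob(|D|>\gamma'|T|)\le4e^{-c_2h}$.
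\end{proof}

\begin{proposition}\label{product}
Let $j\ge0$ and $Q\ge1$, with $2^jQ\le y$. Let $w^{(0)},\dots,w^{(j)}\in\mu_3^T$ be independent. Suppose that $w^{(0)}$ has bias at most $q^{-y/3}$, and that $w^{(i)}$ has bias at most $q^{-2^iQ/3}$ for $i\ge1$. Let $c_x\in\mu_3$ and
\[
\varphi(\theta)=\E\,e_\theta\Bigl(\sum_{x\in T}c_xw^{(0)}_x\cdots w^{(j)}_x\Bigr).
\]
There is $c>0$, depending only on $\gamma$, such that
\[
\varphi(\theta)=f(\theta)^{|T|}+O(e^{-cQ})\qquad\text{whenever}\quad\gamma^jn\|\lambda^{j+2}\theta\|^2\le c_0y.
\]
\end{proposition}
\begin{proof}
If $|T|\,\|\lambda^2\theta\|^2\le c_0y$, condition on $w^{(1)},\dots,w^{(j)}$ and apply Lemma~\ref{one}. Suppose then that $|T|\,\|\lambda^2\theta\|^2>c_0y$. Since $\|\lambda^2\theta\|^2\le3\|\lambda\theta\|^2$, we get $|f(\theta)|^{|T|}\le e^{-c_0c_1y/3}$ from \eqref{f}. Put $c=\min(c_2,c_0c_1/3,1/10)$. We assume that $|\varphi(\theta)|\ge Ke^{-cQ}$, with $K\ge3$ a large absolute constant, and derive a contradiction.

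We construct sets $T=T_0\supset T_1\supset\cdots$ and coefficients $c^{(i)}_x\in\mu_6$ such that $|T_{i-1}|/2\le|T_i|\le\gamma|T_{i-1}|$ and
\begin{equation}\label{induct}
\Bigl|\E\,e_{\lambda^i\theta}\Bigl(\sum_{x\in T_i}c^{(i)}_xw^{(0)}_x\prod_{l>i}w^{(l)}_x\Bigr)\Bigr|\ge Ke^{-c2^iQ}.
\end{equation}
For $i=0$ this is our assumption. We stop at the first $i$ with $|T_i|\,\|\lambda^{i+2}\theta\|^2\le c_0y$. By the hypothesis on $\theta$, this happens for some $i$ with $1\le i\le j$.

Suppose that step $i-1$ is complete and we have not stopped. Then $|T_{i-1}|>c_0y\ge c_02^iQ$. Let $z_x=w^{(0)}_x\prod_{l>i}w^{(l)}_x$, and let $w,w'$ be independent copies of $w^{(i)}$. Cauchy--Schwarz in $z$ gives
\[
K^2e^{-c2^iQ}\le\E_{w,w'}\Bigl|\E_z\,e_{\lambda^{i-1}\theta}\Bigl(\sum_{x\in T_{i-1}}c^{(i-1)}_x(w_x-w'_x)z_x\Bigr)\Bigr|.
\]
The pairs $(w,w')$ that violate the conclusion of Lemma~\ref{support} on $T_{i-1}$ have probability at most $4e^{-c2^iQ}$. Since $K^2-4\ge K$, some other pair makes the inner modulus at least $Ke^{-c2^iQ}$. For this pair, put
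\[
T_i=\{x\in T_{i-1}:w_x\ne w'_x\},\qquad c^{(i)}_x=c^{(i-1)}_x(w_x-w'_x)/\lambda.
\]
This completes step $i$.

At the final step, $|T_i|\,\|\lambda^{i+1}\theta\|^2>c_0y/2$, because we did not stop at $i-1$. Condition on the $w^{(l)}$ with $l>i$, and apply Lemma~\ref{one} and \eqref{f} to $\lambda^i\theta$. The left side of \eqref{induct} is then at most $e^{-c_0c_1y/2}+O(e^{-y/10})=O(e^{-cy})$. Since $2^iQ\le y$, this contradicts \eqref{induct} when $K$ is large.
\end{proof}

\subsection{Distribution of the trace}

\begin{proof}[Proof of Theorem \ref{local}.]
Implied constants may depend on $\varepsilon$, and we may assume that $q$ is large. If $g\ge q$, the main estimate follows from Theorem~\ref{alls}(a). So let $g<q$, which gives $d\le n/2$.

Put $y=q^{\log_32+\varepsilon/2}$, and let $J$ be the least integer with $\gamma^Jn\le c_0y$. Then $2^J\ll(q/y)^{\log2/\log(1/\gamma)}$. The inequality $(1-t)\log2/\log(3/2)<t$ is equivalent to $t>\log_32$. So we can choose $\gamma$ close to $2/3$ and $\delta>0$ small, in terms of $\varepsilon$, such that
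\begin{equation}\label{room}
2^JQ^2\le y,\qquad\text{where }Q=q^{4\delta}.
\end{equation}

\textbf{Step 1: the rational branch points.} By \eqref{uniform} and \eqref{total}, the law of $(B_1,B_2)$ is within $O(2^{-d})$, in total variation, of the law with weights $q^{-m}(1+t_0)^{-n}$. Under either law, $m>d/2$ has probability $O(2^{-d/2})$. We may therefore fix $B_1,B_2$ with $m\le d/2$, so that $|T|\ge n/2$ and $k_i\ge d/2$. Let $U$ be the law of a sum of $|T|$ independent uniform elements of $\mu_3$. It suffices to prove that
\begin{equation}\label{goal}
\Prob(S(F)=s\mid B_1,B_2)=U(s)+O(q^{-1-\delta}).
\end{equation}

\textbf{Step 2: the degrees of the prime factors.} The number of monic square-free polynomials of degree $k_i$ with $C_\ell$ prime factors of each degree $\ell$ is
\[
\prod_\ell\binom{\pi(\ell)}{C_\ell}\le q^{k_i}\prod_\ell\frac1{\ell^{C_\ell}C_\ell!}.
\]
The last product is the probability of the corresponding cycle type for a uniform permutation of $k_i$ letters. Since $N\gg q^k$, the joint law of the factorization types of $G_1,G_2$ is at most a constant times that of the cycle types of two independent permutations. By Lemma~\ref{poisson}, we may replace their numbers of cycles of lengths $\ell\le y$ by independent Poisson variables. The error is $O(\exp(-q^{\varepsilon/2}/2))$, which is smaller than any power of $q$.

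Say that $\ell$ \emph{occurs} if $G_1G_2$ has a prime factor of degree $\ell$. If no $\ell>y$ occurs, then $\sum_{\ell\le y}\ell C_\ell=k_1$ for $G_1$. In the Poisson model $\E\exp(\sum_{\ell\le y}\ell C_\ell/y)\ll1$, so this event has probability $O(e^{-k_1/y})$. We discard it.

For $1\le i\le J$, let $\nu_i$ be the number of degrees in $[2^iQ,y]$ that occur, and put
\[
j=\min\Bigl(J,\ \min_{1\le i\le J}(\nu_i+i-1)\Bigr).
\]
The $j$ largest occurring degrees not exceeding $y$, say $\ell_1<\dots<\ell_j$, then satisfy $\ell_i\ge2^iQ$.

In the Poisson model the degrees occur independently, with probabilities $1-e^{-2/\ell}$. There we have $\E\gamma^{\nu_i}\ll(2^iQ/y)^{2(1-\gamma)}$. Since $\gamma^{-J}\ll q$, the Poisson approximation error is harmless, and we obtain
\begin{equation}\label{deficit}
\E\bigl[\gamma^{j-J}\mathbf 1_{j<J}\bigr]\ll\sum_{i=1}^J\gamma^{i-J}\Bigl(\frac{2^iQ}y\Bigr)^{2(1-\gamma)}\le JQ^{-1/2}\ll q^{-\delta}.
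\end{equation}
Here we used \eqref{room}, and the inequality $\gamma\,4^{1-\gamma}\ge1$, which holds on $[1/2,1]$.

\textbf{Step 3: independent prime factors.} Condition on the factorization types, and choose an occurring degree $\ell_0>y$. For each $\ell$, list the prime factors of degree $\ell$ of $G_1$ in random order, followed by those of $G_2$ in random order. These lists are independent, and each is a uniform sequence of distinct primes.

Condition further on all entries except the first entry $P_i$ of degree $\ell_i$, for $0\le i\le j$. The $P_i$ are then independent, and $P_i$ is uniform among the primes of degree $\ell_i$ with at most $q$ exceptions. Write $\chi(\alpha)$ as a product of independent uniform $\zeta_0,\dots,\zeta_j\in\mu_3$. Put $w^{(i)}_x=\zeta_i\xi_x(P_i)^{\pm1}$, with the sign $+$ if $P_i\mid G_1$ and $-$ if $P_i\mid G_2$.

The factor $\zeta_i$ makes $\E(w^{(i)})^a$ vanish unless $\sum a_x=0$. So by Lemma~\ref{weil}, the bias of $w^{(i)}$ is at most
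\[
\frac{nq^{\ell_i/2}/\ell_i+q}{\pi(\ell_i)-q}\le q^{-\ell_i/3}.
\]
By \eqref{pattern}, Proposition~\ref{product} applies to the conditional characteristic function $\varphi$ of $S(F)$. We write $\Prob_*$ for the conditional probability.

\textbf{Step 4: Fourier inversion.} If $j=J$, the proposition covers every $\theta$, and $\Prob_*(S(F)=s)=U(s)+O(e^{-cQ})$.

If $j<J$, we use an upper bound of Esseen's type \cite{Es}. Let
\[
\Omega=\bigl\{\theta:\|\lambda^{j+2}\theta\|\le\tfrac12\gamma^{(J-j)/2}\bigr\}.
\]
Then $|\Omega|\gg\gamma^{J-j}$, and the proposition covers $\Omega-\Omega$. The function
\[
z\longmapsto\Bigl|\frac1{|\Omega|}\int_\Omega e_\theta(z-s)\,d\theta\Bigr|^2
\]
is nonnegative and equals $1$ at $z=s$. Taking its expectation at $z=S(F)$ gives
\[
\Prob_*(S(F)=s)\le\frac1{|\Omega|}\int_{\Omega-\Omega}|\varphi(\theta)|\,d\theta\ll\frac{\gamma^{j-J}}q,
\]
because $\int|f(\theta)|^{|T|}d\theta\ll1/q$ by \eqref{f}. The last estimate also shows that $U(s)\ll1/q$. In all cases, then,
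\[
|\Prob_*(S(F)=s)-U(s)|\ll e^{-cQ}+q^{-1}\gamma^{j-J}\mathbf 1_{j<J}.
\]
Averaging and using \eqref{deficit}, we obtain \eqref{goal}.

It remains to check the two consequences. By Chebyshev's inequality, the $O(q^{1+\delta/2})$ values with $|s|\le q^{1/2+\delta/4}$ carry all but $O(q^{-\delta/2})$ of the mass of $\bM$. Summing the pointwise estimate over these values gives the bound in total variation. Finally, Stirling's formula, applied to $w_s(m)$ for the appropriate $m\in\{0,1,2\}$, gives $\bM(s)\gg_A1/q$ for $|s|\le A\sqrt q$ and $q$ large.
\end{proof}

\section{Heuristic}\label{heuristic}

The remarks in this section are not used in the proofs.

Give a place of degree $\ell$ the weight $1$ if it is unramified, and the weights $u^\ell$ and $v^\ell$ for the two kinds of ramification. A rational point is then ramified with ``probability'' $(u+v)/(1+u+v)$. At the pole $u=v=1/q$ this is $2/(q+2)$, and we recover $\bM$.

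If $d_1\ge d_2$, the next contribution comes from keeping $u=1/q$ and moving $v$ outwards, which is possible until $|v|=1$. At $v=-1$, the local factors $1+q^{-\ell}+v^\ell$ nearly vanish for all odd $\ell$ at once. No other point of the circle does this for more than a quarter of the degrees. At $(u,v)=(1/q,-1)$ the probability of ramification becomes $1-q$. This accounts for $\bM^*$ and for the alternating sign in Theorem~\ref{main}.

In Theorem~\ref{local}, one large prime factor can randomize about $d$ fibers, to a precision of about $e^{-d}$. Each further prime factor lets us discard a third of the fibers, at the price of squaring the precision required. With $j$ such factors we need $(2/3)^jq\le d$ and $2^j\le d$. These two conditions are compatible exactly when $d\ge q^{\log_32}$, so a smaller exponent appears to require a different method.

\end{document}
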